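\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\up}[1]{\lceil #1 \rceil}

\title[An elementary uniform Chevalley theorem]{An elementary proof of the uniform Chevalley theorem for direct summands in mixed characteristic}
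\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform Chevalley theorem of De Stefani, Grifo, and Jeffries for graded direct summands of polynomial rings. It rests on a single change of variables, uses no differential operators, $p$-derivations, or Zariski--Nagata theorem, and works over every discrete valuation ring.
\end{abstract}

\maketitle

\section{Introduction}

Chevalley proved that in a complete local ring $(R,\m)$, a descending chain of ideals with zero intersection eventually enters every power of $\m$ \cite{Che}. For the symbolic powers of a prime $Q$, one can ask how quickly this happens, and whether the rate depends on $Q$. When $R$ is a complete local domain, Huneke, Katz, and Validashti found that one constant $C$ gives $Q^{(nC)} \subseteq \m^n$ for all $Q$ and all $n$ \cite[Theorem 2.3]{HKV}. In a regular local ring $C=1$ works, by a theorem of Nagata \cite[(38.3)]{Nag}. See \cite{Pol} for more recent results on normal domains essentially of finite type over a field.

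For a graded direct summand of a polynomial ring, the largest degree of an algebra generator can serve as $C$. Over a perfect field this is due to Dao, De Stefani, Grifo, Huneke, and N\'u\~nez-Betancourt \cite[Section 3]{DDGHN}. De Stefani, Grifo, and Jeffries proved it over a discrete valuation ring with uniformizer $p$, perfect residue field, and a $p$-derivation \cite[Corollary 3.6]{DGJ22}. To do so they constructed a new family of differential powers and applied their Zariski--Nagata theorem in mixed characteristic \cite{DGJ20}. The purpose of this note is to prove their theorem directly, in the following form.

\begin{theoremx}[Corollary \ref{cor main}]\label{thm A}
Let $A$ be a discrete valuation ring with uniformizer $\pi$, and let $S=A[x_1,\ldots,x_m]$ with $\deg(x_i)>0$. Suppose that $R=A[f_1,\ldots,f_r]$ is a graded direct summand of $S$, where the $f_i$ are homogeneous of positive degree at most $D$, and set $\m=(\pi,f_1,\ldots,f_r)R$. For every homogeneous prime $Q$ of $R$ and every $N \geq 1$,
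\[
Q^{(N)} \subseteq \m^{\up{N/D}}.
\]
In particular, $Q^{(nD)} \subseteq \m^n$ for all $n \geq 1$.
\end{theoremx}

Here $A$ may be ramified, may have imperfect residue field, and need not have a $p$-derivation. The exponent is the best possible (Example \ref{ex sharp}). The paper \cite{DGJ22} also has statements for primes that are not homogeneous, for splittings that exist only modulo $p$, and for $A=\ZZ$. We recover these by the same method in Theorem \ref{thm general} and Remark \ref{rem Z}.

The idea is as follows. Suppose that $\pi \in Q$, and let $f \in Q^{(N)}$ be homogeneous of degree $d$. Choose a point $a$, with coordinates in a larger discrete valuation ring with the same uniformizer, whose reduction modulo $\pi$ lies over $Q$. Then $\pi^N$ divides $f(a+\pi x)$. The top degree part of this polynomial is $f(\pi x)$, in which $a$ no longer appears. Hence $\pi^{N-d}$ divides $f$ if $d<N$, and counting degrees finishes the proof.

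The invariance of the top degree form under translation is the classical reason why the multiplicity of a hypersurface at a point is at most its degree. Our contribution is to notice that, with the variables scaled by $\pi$, it replaces all the differential machinery in this problem. The final count of degrees is taken from \cite{DDGHN,DGJ22}.

The proof makes so little use of the splitting that it applies to the invariants of any finite group. The case in which the order of the group is invertible recovers \cite[Theorem~3.7]{DGJ22}.

\begin{theoremx}[Corollary \ref{cor inv}]
With $A$ and $S$ as above, let a finite group $G$ act on $S$ by graded $A$-algebra automorphisms. Suppose that $R=S^G$ is generated over $A$ in degrees at most $D$, and set $\m=\pi R+R_{>0}$. Then $Q^{(nD)} \subseteq \m^n$ for all homogeneous primes $Q$ of $R$ and all $n \geq 1$. If the variables have degree one and $|G|$ is a unit in $A$, one can take $D=|G|$.
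\end{theoremx}

The proof of Theorem \ref{thm A} occupies Section \ref{sec translates} and the first two statements of Section \ref{sec main}. Section \ref{sec general}, which is not needed for it, treats primes that are not homogeneous and compares our argument with earlier ones.

\section{Translates of symbolic powers}\label{sec translates}

For a prime $P$ of a ring $S$, the symbolic power $P^{(N)}$ consists of those $f \in S$ such that $sf \in P^N$ for some $s \notin P$. It is immediate that if $R \subseteq S$ is a subring and $Q=P \cap R$, then $Q^{(N)} \subseteq P^{(N)}$.

\begin{setting}\label{setting}
Let $A$ be a discrete valuation ring with uniformizer $\pi$ and residue field $k$. Let $S=A[x]=A[x_1,\ldots,x_m]$, graded by giving each $x_i$ a positive integer degree. For a monomial $x^\alpha$ we write $|\alpha|=\alpha_1+\cdots+\alpha_m$, so that $|\alpha| \leq \deg(x^\alpha)$.
\end{setting}

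We begin with the change of variables. We write $a+ex$ for $(a_1+ex_1,\ldots,a_m+ex_m)$.

\begin{lemma}\label{lem sub}
Let $B$ be an $A$-algebra that is a domain, $e \in B$ a nonzero prime element, and $a \in B^m$. Consider the prime ideal $P=\{g \in S \mid g(a) \in eB\}$. If $f \in P^{(N)}$, then $e^N$ divides $f(a+ex)$ in $B[x]$.
\end{lemma}

\begin{proof}
The ring map $\psi\colon S \to B[x]$ given by $\psi(g)=g(a+ex)$ satisfies $\psi(g) \equiv g(a)$ modulo $e$. So $e$ divides $\psi(g)$ exactly when $g \in P$. If $sf \in P^N$ with $s \notin P$, then $e^N$ divides $\psi(s)\psi(f)$, and $e$ does not divide $\psi(s)$. Since $e$ is a prime element of the domain $B[x]$, it follows that $e^N$ divides $\psi(f)$.
\end{proof}

To find suitable points $a$, we use a standard fact \cite[Theorem 29.1]{Mat}, whose proof we recall.

\begin{lemma}\label{lem ext}
For every field extension $k \subseteq K$ there is a discrete valuation ring $V \supseteq A$ with uniformizer $\pi$ and residue field $K$.
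\end{lemma}

\begin{proof}
Adjoin one element at a time. For a transcendental element, pass to $A[T]_{\pi A[T]}$. For an algebraic one, pass to $A[T]/(h)$, where $h$ is a monic lift of its minimal polynomial. Each of these is a Noetherian local ring whose maximal ideal is generated by the nonzerodivisor $\pi$, hence a discrete valuation ring. This settles finitely generated extensions, which are all that Theorem \ref{thm A} requires. In general, continue transfinitely and take unions at limit steps; every nonzero element of such a union is still a unit times a power of $\pi$.
\end{proof}

\begin{proposition}\label{prop key}
Assume Setting \ref{setting}. Let $P$ be any prime of $S$, and let $f \in P^{(N)}$ be homogeneous of degree $d<N$. Then $f \in \pi^{N-d}S$. If $\pi \notin P$, then $f=0$.
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of $S/P$, and let $\xi \in K^m$ be the image of $(x_1,\ldots,x_m)$.
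\begin{itemize}
\item If $\pi \in P$, let $B=V$ be as in Lemma \ref{lem ext}, let $e=\pi$, and let $a \in V^m$ lift $\xi$.
\item If $\pi \notin P$, let $B=K[t]$, $e=t$, and $a=\xi$.
\end{itemize}
In both cases $A \subseteq B$ and $P=\{g \mid g(a) \in eB\}$, so $e^N$ divides $f(a+ex)$ by Lemma \ref{lem sub}. Write $f=\sum c_\alpha x^\alpha$, and grade $B[x]$ with $B$ in degree zero. The component of degree $d$ of $f(a+ex)$ is
\[
f(ex)=\sum c_\alpha e^{|\alpha|}x^\alpha,
\]
and it too is divisible by $e^N$. Since $|\alpha| \leq d$ throughout, $e^{N-d}$ divides every $c_\alpha$ in $B$. In the first case, $c_\alpha \in \pi^{N-d}V \cap A=\pi^{N-d}A$. In the second, $c_\alpha$ is a constant divisible by $t$, so it is zero.
\end{proof}

\section{A uniform Chevalley theorem}\label{sec main}

\begin{notation}\label{notation}
In Setting \ref{setting}, let $f_1,\ldots,f_r \in S$ be homogeneous of positive degree at most $D$. Put $R=A[f_1,\ldots,f_r]$, $\q=(f_1,\ldots,f_r)R$, and $\m=\q+\pi R$. We call $R$ a \emph{graded direct summand} of $S$ if the inclusion has an $R$-linear left inverse $\beta\colon S \to R$ that preserves degrees.
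\end{notation}

The $A$-module $R_d$ is spanned by products of the $f_i$, each with at least $d/D$ factors. Therefore
\begin{equation}\label{eq degree}
R_d \subseteq \q^{\up{d/D}} \quad \text{for all } d \geq 0.
\end{equation}

\begin{theorem}\label{thm main}
With Notation \ref{notation}, suppose that $\pi S \cap R=\pi R$. Let $Q$ be a homogeneous prime of $R$ such that $Q=P \cap R$ for some prime $P$ of $S$. Then $Q^{(N)} \subseteq \m^{\up{N/D}}$ for all $N \geq 1$.
\end{theorem}

\begin{proof}
The ideal $Q^{(N)}$ is homogeneous, being an isolated primary component of the homogeneous ideal $Q^N$. Let $f \in Q^{(N)} \subseteq P^{(N)}$ be homogeneous of degree $d$. By Proposition \ref{prop key},
\begin{equation}\label{eq alternative}
d \geq N \quad \text{or} \quad f \in \pi^{N-d}S.
\end{equation}
If $d \geq N$, we are done by \eqref{eq degree}. Otherwise $f=\pi^{N-d}g$ with $g \in S_d$. Cancelling one factor of $\pi$ at a time, the hypothesis $\pi S \cap R=\pi R$ shows that $g \in R_d$. By \eqref{eq degree} we get $f \in \m^{N-d+\up{d/D}}$, and $N-d+d/D \geq N/D$.
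\end{proof}

\begin{corollary}\label{cor main}
With Notation \ref{notation}, suppose that $R$ is a graded direct summand of $S$. Then $Q^{(N)} \subseteq \m^{\up{N/D}}$ for all homogeneous primes $Q$ of $R$ and all $N \geq 1$.
\end{corollary}

\begin{proof}
Applying $\beta$ shows that $IS \cap R=I$ for every ideal $I$ of $R$. In particular, $\pi S \cap R=\pi R$, and $QS$ is disjoint from the multiplicative set $R \smallsetminus Q$. So some prime $P \supseteq QS$ is disjoint from $R \smallsetminus Q$. Then $P \cap R=Q$, and Theorem \ref{thm main} applies.
\end{proof}

This completes the proof of Theorem \ref{thm A}. The next example, which for $D=2$ is \cite[Example~3.4]{DGJ22}, shows that the bound is attained.

\begin{example}\label{ex sharp}
Let $R$ be the $D$th Veronese subring of $S=A[x,y]$, with the standard grading, and let $Q=xS \cap R$. We have $xy^{D-1} \in Q$ and $y^D \notin Q$, and for all $j \geq 1$
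\[
(y^D)^{(D-1)j}\,x^{Dj}=(xy^{D-1})^{Dj}.
\]
Thus $x^{Dj} \in Q^{(Dj)}$. Comparing degrees modulo $\pi$ shows that $x^{Dj} \notin \m^{j+1}$. Hence $Q^{(N)} \subseteq \m^n$ holds precisely when $N \geq D(n-1)+1$, that is, when $\up{N/D} \geq n$.
\end{example}

\begin{corollary}\label{cor inv}
In Setting \ref{setting}, let a finite group $G$ act on $S$ by graded $A$-algebra automorphisms. Suppose that $R=S^G$ is generated over $A$ in degrees at most $D$, and set $\m=\pi R+R_{>0}$. Then $Q^{(N)} \subseteq \m^{\up{N/D}}$ for all homogeneous primes $Q$ of $R$ and all $N \geq 1$. If the variables have degree one and $|G|$ is a unit in $A$, one can take $D=|G|$.
\end{corollary}

\begin{proof}
If $\pi g$ is invariant then so is $g$, so $\pi S \cap R=\pi R$. Since $S$ is integral over $R$, every prime of $R$ is contracted from $S$. Thus Theorem \ref{thm main} applies. The last sentence is the Noether bound: for a linear action of $G$ over a ring in which $|G|$ is invertible, the invariants are generated in degrees at most $|G|$ \cite{Fle,Fog}.
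\end{proof}

\section{Nonhomogeneous primes and comparison with earlier proofs}\label{sec general}

We keep Notation \ref{notation}, and set $\eta=(x_1,\ldots,x_m)S$ and $\n=\eta+\pi S$. Note that $f=\sum c_\alpha x^\alpha$ lies in $\n^N$ if and only if $\pi^{|\alpha|}c_\alpha \in \pi^NA$ for all $\alpha$, that is, if and only if $\pi^N$ divides $f(\pi x)$.

When $f$ is not homogeneous, the top degree form no longer suffices to remove $a$ from $f(a+ex)$. Instead we let $a$ move along an arc through the origin, and then specialize it to $0$. The resulting statement is a case of Nagata's theorem, which we deduce from Lemma \ref{lem sub}. The reduction to dimension one is a standard step, and the presentation of a complete discrete valuation ring used below goes back to Cohen \cite{Coh}.

\begin{proposition}\label{prop arc}
Let $P$ be a prime of $S$ and $N \geq 1$.
\begin{enumerate}
\item If $P \subseteq \eta$, then $P^{(N)} \subseteq \eta^N$.
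\item If $P \subseteq \n$, then $P^{(N)} \subseteq \n^N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $sf \in P^N$ with $s \notin P$.

(1) Apply Lemma \ref{lem sub} with $B=(S/P)[t]$, $e=t$, and $a$ the image of $(x_1,\ldots,x_m)$. It shows that $t^N$ divides $f(a+tx)$. The map $S/P \to S/\eta=A$ sends $a$ to $0$, so $t^N$ divides $f(tx)$ in $A[t][x]$. This says that $f \in \eta^N$.

(2) We may assume that $k$ is algebraically closed. Indeed, let $A' \supseteq A$ be given by Lemma~\ref{lem ext} with $K=\overline{k}$, and let $\n'=\n A'[x]$. The map $S_\n \to A'[x]_{\n'}$ is faithfully flat, so some prime inside $\n'$ contracts to $P$. Moreover, $(\n')^N \cap S=\n^N$ by the description of $\n^N$ above.

We may also enlarge $P$ so that it is maximal among the primes inside $\n$ that do not contain $s$. If $P=\n$ we are done, since $\n^N$ is primary. Otherwise, every nonzero prime of the local domain $T=S_\n/PS_\n$ contains $s$, so $T$ has only finitely many primes of height one. These cover its maximal ideal by the principal ideal theorem, so $\dim(T)=1$ by prime avoidance. The normalization of $T$ is then a Dedekind domain, by the Krull--Akizuki theorem \cite[Theorem~11.7]{Mat}. Let $V$ be its completion at a maximal ideal. This is a complete discrete valuation ring, and its residue field is algebraic over $k$, hence equal to $k$. The map $S \to V$ has kernel $P$ and sends $\n$ into the maximal ideal of $V$.

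Let $B=A[[t]]$, and let $\theta\colon B \to V$ be the $A$-algebra map that evaluates power series at a uniformizer of $V$. As $V$ is complete with residue field $k$, the map $\theta$ is onto, and $\theta(tB)$ is the maximal ideal of $V$. Choose $a_1,\ldots,a_m,b \in tB$ that $\theta$ sends to the images of $x_1,\ldots,x_m,\pi$, and put $e=\pi-b$. Then $e \neq 0$ and $\theta(e)=0$. The maximal ideal of the Noetherian local ring $B/eB$ is generated by $t$, so each of its nonzero elements is a unit times a power of $t$, and has nonzero image in $V$. Hence $\ker(\theta)=eB$.

It follows that $e$ is a prime element and that $P=\{g \mid g(a) \in eB\}$. By Lemma \ref{lem sub}, $e^N$ divides $f(a+ex)$. Setting $t=0$ sends $a$ to $0$ and $e$ to $\pi$. So $\pi^N$ divides $f(\pi x)$, and $f \in \n^N$.
\end{proof}

Parts (2) and (3) of the next result contain \cite[Theorems 3.2 and 3.3]{DGJ22}, respectively.

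\begin{theorem}\label{thm general}
With Notation \ref{notation}, let $Q \subseteq \m$ be a prime of $R$ and $N \geq 1$.
\begin{enumerate}
\item If $R$ is a graded direct summand of $S$, then $Q^{(N)} \subseteq \m^{\up{N/D}}$.
\item If in addition $Q \subseteq \q$, then $Q^{(N)} \subseteq \q^{\up{N/D}}$.
\item If $\pi \in Q$ and $R/\pi R \to S/\pi S$ has an $R/\pi R$-linear left inverse that preserves degrees, then $Q^{(N)} \subseteq \m^{\up{N/D}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $uw \in QS$, with $u \in S$ and $w \in R \smallsetminus Q$. Then $\beta(u)w \in Q$, so $\beta(u) \in Q \subseteq \m$. Since $u$ and $\beta(u)$ have the same constant term, $u \in \n$. Thus $QS$ is disjoint from the multiplicative set $(S \smallsetminus \n)(R \smallsetminus Q)$, and so is some prime $P \supseteq QS$. This prime satisfies $P \subseteq \n$ and $P \cap R=Q$, so $Q^{(N)} \subseteq \n^N \cap R$ by Proposition \ref{prop arc}. The ideal $\n^N \cap R$ is homogeneous, and its elements of degree $d$ satisfy \eqref{eq alternative}. As $\pi S \cap R=\pi R$, we conclude as in Theorem \ref{thm main}.

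(2) The same argument with $\q$ and $\eta$ in place of $\m$ and $\n$ gives a prime $P \subseteq \eta$ over $Q$. Thus $Q^{(N)} \subseteq \eta^N \cap R \subseteq R_{\geq N}$, and \eqref{eq degree} applies.

(3) The map $R/\pi R \to S/\pi S$ is injective, so $\pi S \cap R=\pi R$. The only other use of $\beta$ in (1) was to deduce $u \in \n$ from $uw \in QS$. Since $\pi \in Q$, that deduction can be carried out modulo $\pi$, using the given left inverse.
\end{proof}

\begin{remark}\label{rem Z}
Theorem \ref{thm general} also holds for $A=\ZZ$, with $\pi$ a prime number $p$. The proof of (2) applies unchanged, as it uses only that $A$ is a domain. For (1) and (3), invert the integers prime to $p$. This preserves the hypotheses, and the powers of the maximal ideal $\m$ are contracted from the localization.
\end{remark}

\begin{remark}
The proof of Corollary \ref{cor main} in \cite{DGJ22} establishes identities for iterated $p$-derivations, uses them to show that a new kind of differential power is a primary ideal, and then appeals to the main theorems of \cite{DGJ20}. All of this is replaced here by Lemmas \ref{lem sub} and \ref{lem ext} and Proposition \ref{prop key}. When $\pi \notin P$, our argument is the Taylor expansion form of the differential one in \cite{DDGHN,DGJ22}. When $\pi \in P$, a $p$-derivation was needed because $A$-linear operators cannot lower the $\pi$-adic order. The substitution $x \mapsto a+\pi x$ avoids this problem by turning vanishing in the variables into divisibility by $\pi$.

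One could also choose $P \subseteq \n$ over $Q$ and quote Nagata's theorem for the regular local ring $S_\n$. That would move the difficulty into a result whose usual proofs rely on the behavior of multiplicity under localization \cite[Theorem 2.11]{DDGHN} or on quadratic transforms \cite{Hoc}. Proposition \ref{prop key} shows that Theorem \ref{thm A} needs neither.
\end{remark}

We close with an application to a ring that is not a direct summand of the ambient polynomial ring.

\begin{example}
Let $G$ be any group of permutations of $m \geq 3$ variables of degree one. By a theorem of G\"obel \cite{Gob}, $R=S^G$ is generated in degrees at most $D=\binom{m}{2}$, whatever the coefficient ring. So Corollary \ref{cor inv} gives $Q^{(nD)} \subseteq \m^n$ for all homogeneous primes $Q$. Now take $A=\ZZ_2$, $m=4$, and $G$ generated by a $4$-cycle. Since orbit sums of monomials form a basis of the invariants, $R/2R=\mathbb{F}_2[x_1,\ldots,x_4]^G$, which is not Cohen--Macaulay \cite{Ber}. Hence $R$ is not a direct summand of $S$, even modulo $2$, and yet $Q^{(6n)} \subseteq \m^n$.
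\end{example}

\end{document}
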